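# Peskine sixfolds of discriminant 24 with an associated K3 surface are rational

Claude

*Autonomous unpublished manuscript*

**Abstract.** A general Peskine sixfold $X$ of discriminant 24 determines a twisted K3 surface $(S,\beta)$ of degree six and a cubic fourfold $Y$. Ohmiya proved that $X$ is rational when $\beta=0$. We prove that $X$ is rational whenever $D^b(S,\beta)$ is equivalent to the derived category of an untwisted K3 surface. This gives infinitely many divisors of rational sixfolds whose very general member has $\beta\neq0$. We also prove that $X$ is birational to $Y\times\mathbf P^2$.

## 1. Introduction

We work over $\mathbf C$. A trivector $\sigma\in\bigwedge^3V_{10}^\vee$ defines the Peskine variety
$$X=X_1^\sigma=\{[x]\in\mathbf P(V_{10}) : \operatorname{rk}\sigma(x,-,-)\le 6\}.$$
The divisor $\mathcal D^{1,6,10}$, of discriminant 24, parametrizes trivectors admitting a flag $V_1\subset V_6$ with $\sigma(V_1,V_6,V_{10})=0$. To a general such $\sigma$, Benedetti and Song [BS] attach a K3 surface $S$ of degree six and a smooth conic bundle $D\to S$, with Brauer class $\beta\in\operatorname{Br}(S)[2]$. Throughout, $U\subset\mathcal D^{1,6,10}$ is the dense open subset fixed in [O, Assumption 6.2].

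**Previous results.** Benedetti and Faenzi gave a rationality criterion for $X$ and conjectured that $\beta=0$ implies rationality [BF, Theorem 3.21 and Conjecture 4.1]. Ohmiya proved this conjecture for all $\sigma\in U$ [O, Theorem 1.3]. Hassett had proved the analogous statement for cubic fourfolds of discriminant 24 [Ha]. Brooke, Flapan, Frei and Marquand showed that, for very general $\sigma\in U$, the linear section $Y=X\cap\mathbf P(V_6)$ is a smooth cubic fourfold of discriminant 24 whose variety of lines is the Debarre–Voisin fourfold of $\sigma$ [BFFM, Theorem 1.2].

**New results.** The analogy with Kuznetsov's conjecture (see [O, §8]) suggests that rationality should depend on the category $D^b(S,\beta)$ rather than on the vanishing of $\beta$. We prove the rationality half of this prediction on all of $U$.

**Theorem 1.** *Let $\sigma\in U$. If $D^b(S,\beta)$ is equivalent to the derived category of an untwisted projective K3 surface, then $X$ is rational.*

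The case $\beta=0$ is Ohmiya's rationality theorem. Theorem 1 is strictly stronger on every open subset of $U$:

**Theorem 2.** *There are infinitely many divisors in $U$ on which the hypothesis of Theorem 1 holds and whose very general point has $\beta\ne0$. Their union is dense in the Euclidean topology. In particular, the converse of the Benedetti–Faenzi conjecture fails, however $U$ is shrunk.*

We also determine the birational type of $X$ with no hypothesis on $\beta$.

**Theorem 3.** *Let $\sigma\in U$ and assume that $Y$ is an irreducible fourfold, as it is for general $\sigma$. Then $X$ is birational to $Y\times\mathbf P^2$. In particular, under the hypothesis of Theorem 1, $Y\times\mathbf P^2$ is rational.*

So removing the hypothesis from Theorem 1 would make all these cubic fourfolds stably rational. We do not prove any irrationality statement.

**Method.** We identify $X$ birationally with a sixfold $Z(S,\beta)$ that is defined for every 2-torsion Brauer class on a sextic K3 surface. We then change the lift of $\beta$ to $H^2(S,\mathbf Z/2)$ and deform $(S,\beta)$ in a family that need not come from trivectors. This step, and the resulting division into two cases, are modelled on Singh's treatment of cubic fourfolds containing a plane [Si], which builds on work of Galluzzi–van Geemen and Bini–Kapustka–Kapustka.

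In Singh's setting the two cases are settled by nets of quadrics and by Verra fourfolds. Our replacement, and the main new ingredient, is Theorem 4.1. It views points of $Z(S,\beta)$ as Lagrangian quotients of an orthogonal bundle, applies a Fourier–Mukai transform, and uses $\mathrm{Spin}_6=\mathrm{SL}_4$ and $\mathrm{Spin}_4=\mathrm{SL}_2\times\mathrm{SL}_2$.

## 2. Two birational models of $X$

Fix a smooth quadric $Q\subset\mathbf P^4$. Let $B\cong\mathbf P^3$ be its variety of lines, and put $K=\mathbf C(B)$. A *sextic* is a smooth surface $S\in|\mathcal O_Q(3)|$; its hyperplane class is denoted by $h$. The variety
$$\Gamma=\{(p,\ell)\in S\times B: p\in\ell\}$$
is a $\mathbf P^1$-bundle over $S$, and $L=\mathbf C(\Gamma)$ is a cubic extension of $K$.

Given $\beta\in\operatorname{Br}(S)[2]$, choose a smooth conic bundle $D\to S$ of class $\beta$ (see Lemma 5.2 for existence). Put
$$Z(S,\beta)=\{(\ell,(e_p)_{p\in\ell\cap S}) : \ell\in B\text{ is transverse to }S,\ e_p\in D_p\}.$$
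This is an irreducible sixfold whose generic fibre over $B$ is the Weil restriction $R_{L/K}(D_L)$. A conic is determined by its Brauer class, so the birational type of $Z(S,\beta)$ depends only on $(S,h,\beta)$. It is rational if $\beta=0$, because $R_{L/K}\mathbf A^1=\mathbf A^3_K$.

For $\sigma\in U$ we use the following facts from [BF, §3] and [O, §6.1, in particular Lemmas 6.4–6.7].

* **(a)** The flag is unique, $X$ is an irreducible sixfold, and projection from $[V_1]$ maps $X$ birationally onto its image.
* **(b)** The surface $S$ is a sextic in the Lagrangian Grassmannian $Q$ of $V_{10}/V_6$, and $B=\mathbf P(V_{10}/V_6)$. Write points of $Q$ and $B$ as subspaces $U_8$ and $U_7$ containing $V_6$. The fibre of $D$ over $U_8$ is a conic in the Plücker embedding of $\operatorname{Gr}(6,V_{10})$. Its points $U_6$ satisfy $V_1\subset U_6$ and $U_6+V_6=U_8$.
* **(c)** $X$ is birational to a variety over $B$ whose generic fibre $X_K\subset\mathbf P(U_7/V_1)=\mathbf P^5_K$ is a complete intersection of two quadrics. The pencil has exactly three geometric singular members. They have corank two and are indexed by $\operatorname{Spec}L$.
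* **(d)** The rule $U_6\mapsto\mathbf P((U_6\cap U_7)/V_1)$ defines an $L$-morphism from $D_L$ to the scheme of 3-planes on the singular member defined over $L$.

**Proposition 2.1.** *For $\sigma\in U$, the sixfold $X$ is birational to $Z(S,\beta)$.*

*Proof.* The singular member over $L$ is a cone over a smooth quadric surface, and its 3-planes correspond to the lines of that surface. Since $D_L$ is geometrically connected, (d) shows that both rulings are defined over $L$. Let $C,C'$ be the conics parametrizing them, with $D_L$ mapping to $C$.

The quadric surface is $C\times C'$, and a smooth plane section is the graph of an isomorphism $C\cong C'$. The tautological rank four bundle has degree $-2$ on $C$. Its pullback to $D_L$ also has degree $-2$, by (b), because $U_6/(U_6\cap U_7)=U_8/U_7$ is constant along $D_L$. Hence $D_L\cong C\cong C'$.

The two rulings give rational maps from $X_L$ to $C$ and to $C'$. These induce rational maps from $X_K$ to $R_{L/K}C$ and to $R_{L/K}C'$. It suffices to show that one of them is birational, which can be checked over $\overline K$.

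By (c), the pencil is diagonalizable with three eigenspaces of dimension two. In suitable coordinates,
$$X_{\overline K}=\{x_1y_1=x_2y_2=x_3y_3\}.$$
The points $x_i=u_i$, $y_i=u_i^{-1}$ form a dense torus $\mathbf G_m^3/\{\pm1\}$, whose character lattice has index two in $\mathbf Z^3$. The two rulings of $x_iy_i=x_ju_j^{-1}=x_jy_j$ are given on this torus by the functions $u_iu_j^{\pm1}$. So each of our two maps has the form
$$(u_1u_2^{\epsilon_3},\ u_2u_3^{\epsilon_1},\ u_3u_1^{\epsilon_2}),\qquad\epsilon_i=\pm1,$$
and passing from $C$ to $C'$ changes all three signs. The matrix of exponents has determinant $1+\epsilon_1\epsilon_2\epsilon_3$, which equals 2 for one of the two maps. For that map the three characters form a basis of the character lattice, so the map is birational. ∎

*Proof of Theorem 3.* Let $v_1$ span $V_1$, and put $W_x=\ker\sigma(x,-,-)$. Uniqueness of the flag gives $W_{v_1}=V_6$, and $\dim W_x=4$ at every other point of $X$. For $y\in V_6$ we have $V_1\subset W_y$. Hence
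$$P=\{([y],[w]) : [y]\in Y\setminus\{[V_1]\},\ [w]\in\mathbf P(W_y/V_1)\}$$
is the projectivization of a rank three vector bundle. It is birational to $Y\times\mathbf P^2$.

Let $x$ be the generic point of $X$. The nonzero linear form $\sigma(v_1,x,-)$ vanishes on $V_6$ and on $W_x$. Since $6+4>9$, there is a nonzero $y\in V_6\cap W_x$ defined over $\mathbf C(X)$. It is not proportional to $v_1$, because $x\notin W_{v_1}$. The space $W_y$ contains the independent vectors $v_1,y,x$, so $[y]\in Y$.

We obtain a rational map $X\dashrightarrow P$, $[x]\mapsto([y],[x\bmod V_1])$. By (a) it is birational onto its image. Both varieties are irreducible of dimension six, so it is birational. ∎

## 3. Twisted sheaves

Let $S$ be a projective K3 surface. A *lift* of $\beta\in\operatorname{Br}(S)[2]$ is a class $b\in H^2(S,\mathbf Z)$ representing it in
$$\operatorname{Br}(S)[2]=H^2(S,\mathbf Z)/\bigl(\operatorname{Pic}S+2H^2(S,\mathbf Z)\bigr).$$
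A *$b$-twisted sheaf* is a sheaf twisted by a fixed $\mu_2$-cocycle of class $b\bmod2$. Its dual is again $b$-twisted, and the tensor product of two such sheaves is untwisted. The symbol $^\vee$ denotes the derived dual.

Sheaves twisted by cocycles of roots of unity have rational Chern characters. We put
$$v(F)=\operatorname{ch}(F)\sqrt{\operatorname{td}_S}=(r,c,s),\qquad v(F)^2=c^2-2rs.$$
For $b$-twisted $F$, this vector lies in the even unimodular lattice
$$\Lambda_b=e^{-b/2}H^*(S,\mathbf Z)\subset H^*(S,\mathbf Q).$$
With the induced Hodge structure, $\Lambda_b$ is the twisted Mukai lattice of [HS]. Let $\Lambda_b^{\rm alg}$ be its sublattice of Hodge classes.

If $\beta\neq0$, every $(r,c,s)\in\Lambda_b^{\rm alg}$ has $r$ even and $c\in\operatorname{Pic}S$. Every torsion-free twisted sheaf of rank two is then $\mu$-stable, and every nonzero map between two such sheaves is injective.

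We use the following standard results.

* **(K1)** One has $\chi(F,G)=-\langle v(F),v(G)\rangle$, and simple sheaves have $v^2\ge-2$.
* **(K2)** Let $v\in\Lambda_b^{\rm alg}$ be primitive of positive rank, with $v^2\ge-2$. For a generic polarization, the moduli space of stable twisted sheaves of class $v$ is nonempty. If $v^2=0$, it is a K3 surface and the twisted universal sheaf defines a derived equivalence [Y2].
* **(K3)** Derived equivalences of twisted K3 surfaces are of Fourier–Mukai type [CS]. They induce Hodge isometries of twisted Mukai lattices [HS, Proposition 4.3].
* **(K4)** In Picard rank one, a simple untwisted bundle with $v$ primitive and $v^2\le0$ is stable. A stable bundle with $v^2=-2$ is determined by $v$ [M, Proposition 3.14 and Corollary 3.5].
* **(K5)** An ample class $h$ with $h^2=6$ embeds $S$ as a sextic if there is no $x\in\operatorname{Pic}S$ with $x^2=0$ and $1\le xh\le3$. Indeed, $S$ is then a $(2,3)$ complete intersection by [SD], and a singular quadric would give a plane cubic curve on $S$.

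Consider the condition

$$(\star)\qquad \beta\text{ has a lift }b\text{ with }b^2\equiv0\ (\mathrm{mod}\ 4),\text{ and }b\cdot\delta\text{ is odd for some }\delta\in\operatorname{Pic}S.$$

**Lemma 3.1.** *Let $\beta\ne0$. Then $D^b(S,\beta)$ is equivalent to the derived category of an untwisted K3 surface if and only if $(\star)$ holds.*

*Proof.* Give $H^2(S,\mathbf Z/2)$ the quadratic form $q(x)=x^2/2$. Let $\overline{\rm Pic}$ be the image of $\operatorname{Pic}S$, and let $b_0$ be any lift of $\beta$. The map
$$\Lambda_{b_0}^{\rm alg}\to\overline{\rm Pic}+\mathbf F_2b_0,\qquad (r,c,s)\mapsto c+(r/2)b_0,$$
takes $v^2/2 \bmod 2$ to $q$, because $r$ is even.

An equivalence gives a hyperbolic plane in $\Lambda_{b_0}^{\rm alg}$ by (K3). So there are $x,y\in\overline{\rm Pic}+\mathbf F_2b_0$ with $q(x)=q(y)=0$ and $xy=1$. If one of them, say $x$, is not in $\overline{\rm Pic}$, take $b\equiv x$, and let $\delta$ represent whichever of $y$ and $x+y$ lies in $\overline{\rm Pic}$. If both lie in $\overline{\rm Pic}$, change $b_0$ by an element of $\langle x,y\rangle$ so that it is orthogonal to both. Then take $b\equiv b_0+x+q(b_0)y$ and $\delta\equiv y$.

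Conversely, under $(\star)$ the vectors $(2,0,0)$ and $(0,\delta,\frac12)$ lie in $\Lambda_b^{\rm alg}$ and pair to $-1$. The moduli space in (K2) with $v=(2,0,0)$ is therefore fine, which gives the equivalence. ∎

The next lemma is a standard minimal degree argument; compare [Y1].

**Lemma 3.2.** *Let $\operatorname{Pic}S=\mathbf ZH$ with $H$ ample. Let $A,G$ be $\mu$-stable bundles, both untwisted or both $b$-twisted with $\beta\ne0$. If $c_1(A)=H$, $c_1(G)=0$ and $(v(A)+v(G))^2<-2$, then $\operatorname{Ext}^1(A,G)=0$.*

*Proof.* By (K1), an extension of $A$ by $G$ is not $\mu$-stable. All first Chern classes lie in $\mathbf ZH$, so the extension has a saturated subsheaf $A'$ of smaller rank with $c_1(A')\ge H$.

Since $A'\cap G$ has degree at most zero, the image of $A'$ in $A$ has $c_1\ge H$. By stability of $A$, this image has full rank and $c_1=H$. Then $A'\cap G$ has degree zero and smaller rank than $G$, so it vanishes. Thus $A'\to A$ is an injection of bundles of equal rank and determinant. It is an isomorphism, and the extension splits. ∎

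## 4. The construction in Picard rank one

In this section $S$ is a sextic with $\operatorname{Pic}S=\mathbf Zh$, and $b$ is a lift of a class $\beta\neq0$ with $b^2\equiv0\pmod4$. Put
$$n=2\ \text{ if }bh\text{ is even},\qquad n=3\ \text{ if }bh\text{ is odd}.$$
The lattice $\Lambda_b^{\rm alg}$ has basis $(2,0,0)$, $(0,h,n/2)$, $(0,0,1)$. Its discriminant has absolute value 24.

Let $S'$ be the K3 surface parametrizing stable twisted sheaves $G_{p'}$ of class $v_0=(2,0,0)$. These sheaves are locally free, by (K1) applied to their double duals. Trivialize the determinants of the local universal families, and choose gluing maps of determinant one. This gives a universal bundle $\mathcal G$ on $S\times S'$ with trivial determinant, twisted on $S'$ by a $\mu_2$-cocycle. Let $b'\in H^2(S',\mathbf Z)$ lift the class of that cocycle, and let $\beta'$ be its Brauer class.

Let $\Phi:D^b(S,\beta)\to D^b(S',\beta')$ be the equivalence with kernel $\mathcal G[1]$. Since $G_{p'}^\vee\cong G_{p'}$, the derived fibre of $\Phi(F)$ at $p'$ is $R\operatorname{Hom}(G_{p'},F)[1]$. We have $\Phi(G_{p'})=\mathcal O_{p'}[-1]$. Also $\Phi(\mathcal O_p)$ has rank $-2$, zero first Chern class and isotropic Mukai vector. So the induced Hodge isometry $\Lambda_b\to\Lambda_{b'}$ has the form
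$$(r,c,s)\longmapsto(-2s,\ \psi(c),\ -r/2),\tag{1}$$
where $\psi:H^2(S,\mathbf Q)\to H^2(S',\mathbf Q)$ is a Hodge isometry. Put $h'=\psi(h)$.

**Theorem 4.1.**

1. *If $bh$ is odd, then $Z(S,\beta)$ is rational.*
2. *If $bh$ is even, then $h'$ embeds $S'$ as a sextic, and $Z(S,\beta)$ is birational to $Z(S',\beta')$.*

*Proof.* By (K2) there is a stable twisted sheaf $E$ with $v(E)=(2,h,3-n/2)$. It is locally free, by (K1) applied to its double dual. Use $D=\mathbf P(E)$ to define $Z=Z(S,\beta)$. For $z=(\ell,(e_p))\in Z$, put $\xi=\ell\cap S$ and
$$F_z=\ker\Bigl(E\to\bigoplus_{p\in\xi}E_p/e_p\Bigr),\qquad v(F_z)=(2,h,-n/2).$$
Since $E$ is simple, the isomorphism class of $F_z$ determines $z$.

We shall twice use the following remark. Suppose a hyperplane $H$ contains the transverse line $\ell$, and $H\cap S$ is singular at $p\in\xi$. Then $H$ is the tangent hyperplane $T_pQ$. For a given $H$ this can happen for at most one $p$.

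**Step 1. An orthogonal bundle.** Let $\mathcal R$ be the restriction to $S$ of the spinor bundle on $Q$ with determinant $\mathcal O_Q(1)$. We have $v(\mathcal R)=(2,h,2)$ and $\mathbf PH^0(\mathcal R)=B$. The section corresponding to $\ell$ has zero scheme $\xi$ and gives
$$0\to\mathcal O\to\mathcal R\to I_\xi(h)\to0.$$
Thus $H^0(\mathcal R(-h))=0$, and $\mathcal R$ is stable. The bundle $\mathcal V=E^\vee\otimes\mathcal R$ carries a nondegenerate symmetric form with values in $\mathcal O_S$. It has class $(4,0,-n)$ and fits into
$$0\to E^\vee\to\mathcal V\to E\otimes I_\xi\to0.\tag{2}$$

We claim that $\mathcal V$ is simple. The rank three bundles $\operatorname{ad}E$ and $\operatorname{ad}\mathcal R$ are self-dual and have no sections. As $\operatorname{Pic}S=\mathbf Zh$, they are $\mu$-stable. A nonzero map between them would be an isomorphism and, after scaling, an isometry. It would identify their conic bundles of nilpotent lines, $\mathbf P(E)\cong\mathbf P(\mathcal R)$, contradicting $\beta\ne0$. The claim follows from
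$$\mathcal End\,\mathcal V=(\mathcal O\oplus\operatorname{ad}E)\otimes(\mathcal O\oplus\operatorname{ad}\mathcal R).$$

Next, $\operatorname{Hom}(G_{p'},\mathcal V)=0$ for every $p'$. In (2), there is no nonzero map $G_{p'}\to E^\vee$, by stability. The determinant of a nonzero map $G_{p'}\to E\otimes I_\xi$ would be a hyperplane section singular at all three points of $\xi$, which the remark excludes. By Serre duality and self-duality, $\operatorname{Ext}^2(G_{p'},\mathcal V)=0$ as well.

Hence $\widehat{\mathcal V}=\Phi(\mathcal V)$ is a simple twisted bundle, of class $(2n,0,-2)$ by (1). Its fibre at $p'$ is $H^1(S,\mathcal V\otimes G_{p'})$. The bundle $\mathcal V\otimes\mathcal G$ is symplectic, so cup product and Serre duality give $\widehat{\mathcal V}$ a nondegenerate *symmetric* form with values in $\mathcal O_{S'}$.

**Step 2. Each $F_z$ is a Lagrangian quotient.** Let $u:\mathcal V\to E\otimes I_\xi\subset F_z$ be the map from (2). We claim that there is a distinguished triangle
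$$F_z^\vee\xrightarrow{\,u^\vee\,}\mathcal V\xrightarrow{\,u\,}F_z\longrightarrow F_z^\vee[1].\tag{3}$$
Away from $\xi$, this is (2). Near $p\in\xi$, split $E$ into two line bundles, the first with fibre $e_p$. Then $\mathcal V=\mathcal O^2\oplus\mathcal O^2$ is a sum of two isotropic summands in duality. For suitable local parameters $x,y$ we have
$$u=(x,y)\oplus(x,y):\ \mathcal O^2\oplus\mathcal O^2\longrightarrow\mathcal O\oplus\mathfrak m_p.$$
The dual of the first component is the Koszul map from $\mathcal O$ into the second summand, with cone $\mathfrak m_p$. The dual of the second component maps $\mathfrak m_p^\vee$ into the first summand. Its cone is $\mathcal O$, as one sees by dualizing $0\to\mathcal O\to\mathcal O^2\to\mathfrak m_p\to0$.

So the cone of $u^\vee$ is a torsion-free sheaf, and the map from $\mathcal V$ to it is locally isomorphic to $u$. Its identification with $F_z$ away from $\xi$ therefore extends across $\xi$. This proves (3).

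**Step 3. The transform of $F_z$.** Put $J_z=\{p':\operatorname{Hom}(G_{p'},F_z)\ne0\}$. We claim that, for general $z$, this set is finite if $n=2$ and empty if $n=3$.

Since $(v(E)+v_0)^2=4n-18<-2$, Lemma 3.2 and Serre duality give $\operatorname{Ext}^1(G_{p'},E)=0$. The group $\operatorname{Ext}^2(G_{p'},E)$ vanishes by stability. Thus $\dim\operatorname{Hom}(G_{p'},E)=6-n$. The pairs $(p',[\varphi])$ with $0\ne\varphi:G_{p'}\to E$ form an irreducible variety $\mathcal P$ of dimension $7-n$.

Each $\det\varphi$ is nonzero and defines a hyperplane $H_\varphi$. For fixed $p'$, the morphism $\mathbf P^{5-n}\to|h|$, $\varphi\mapsto H_\varphi$, is given by quadrics, hence is finite. Its image is unirational of dimension at least two, so it does not lie in the K3 surface $\{T_pQ:p\in S\}$. Hence the condition "$H_\varphi=T_pQ$ for some $p\in S$" defines a proper closed subset $\mathcal P_0\subset\mathcal P$.

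Suppose that $\varphi(G_{p'})\subset F_z$. Then $\det\varphi$ vanishes on $\xi$, so $\ell$ lies in the one-dimensional family of lines on $Q\cap H_\varphi$. For $p\in\xi$, the line $e_p$ is the image of $\varphi(p)$ unless $\varphi(p)=0$. By the remark, $\varphi(p)=0$ occurs only over $\mathcal P_0$, and then for at most one $p$.

So the variety of such triples $(p',[\varphi],z)$ has fibres of dimension at most one over $\mathcal P\setminus\mathcal P_0$, and at most two over $\mathcal P_0$. Its dimension is at most $8-n$. Since $\dim Z=6$, the claim follows. Replace $Z$ by a dense open subset on which it holds.

By stability, $\operatorname{Ext}^2(G_{p'},F_z)=0$. So $\widehat F_z=\Phi(F_z)$ is locally a two-term complex of bundles in degrees $-1,0$, whose differential is injective on fibres outside $J_z$. It is therefore a torsion-free sheaf, locally free outside $J_z$. By (1),
$$v(\widehat F_z)=(n,h',-1).$$
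For $p'\notin J_z$, the triangle (3) and Serre duality give an exact sequence
$$0\to H^1(F_z\otimes G_{p'})^*\to H^1(\mathcal V\otimes G_{p'})\to H^1(F_z\otimes G_{p'})\to0,$$
in which the first map is the transpose of the second. Thus, outside $J_z$, the map $\Phi(u):\widehat{\mathcal V}\to\widehat F_z$ is surjective, and its kernel $\mathcal L_z$ is a Lagrangian subbundle. We have $c_1(\mathcal L_z)=-h'$.

Since $S'$ is simply connected, the transition functions of $\widehat{\mathcal V}$ can be taken in $\mathrm{SO}_{2n}$. On a fine enough cover they lift to $\mathrm{Spin}_{2n}$, satisfying the cocycle condition up to the centre. All our constructions work in families over $Z$. By connectedness, all $\mathcal L_z$ belong to the same one of the two families of Lagrangians.

**Step 4. The case $n=3$.** Since $\mathrm{Spin}_6=\mathrm{SL}_4$, we have $\widehat{\mathcal V}=\bigwedge^2M$, where $M$ is a rank four bundle with trivial determinant, twisted by a $\mu_4$-cocycle. It is simple because $\widehat{\mathcal V}$ is. From $2\operatorname{ch}_2(M)=\operatorname{ch}_2(\widehat{\mathcal V})=-8$ we get $v(M)=(4,0,0)$.

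After replacing $M$ by $M^\vee$ if necessary, $\mathcal L_z=N_z\wedge M$ for a twisted line subbundle $N_z\subset M$. Then $\det\mathcal L_z=N_z^2$, so $c_1(N_z)=-h'/2$. Hence all $N_z$ are isomorphic to a single twisted line bundle $N$. The bundle $\mathcal W=M\otimes N^{-1}$ is untwisted and simple, with
$$v(\mathcal W)=(4,2h',3).$$
The inclusion $N_z\subset M$ gives a point $[t_z]\in\mathbf PH^0(\mathcal W)$. This point determines $\widehat F_z=\widehat{\mathcal V}/\mathcal L_z$, hence $F_z$, hence $z$. It remains to prove that $h^0(\mathcal W)=7$.

As $\widehat F_z$ has odd rank, $\beta'=0$. So $\Lambda_{b'}^{\rm alg}\cong\Lambda_b^{\rm alg}$ is the sum of $\operatorname{Pic}S'$ and a hyperbolic plane. Thus $\operatorname{Pic}S'$ has rank one and discriminant 24, and $2h'$ generates it. By (K4), $\mathcal W$ is stable, and hence $\mu$-stable because $c_1(\mathcal W)$ is a generator. It has a section, so $2h'$ is ample and $H^2(\mathcal W)=0$.

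Since $(v(\mathcal W)+v(\mathcal O))^2=24-40<-2$, Lemma 3.2 gives $H^1(\mathcal W)=0$. Therefore $h^0(\mathcal W)=\chi(\mathcal W)=7$. The map $z\mapsto[t_z]$ is an injective morphism from a sixfold to $\mathbf P^6$, so it is birational.

**Step 5. The case $n=2$.** Now $\widehat{\mathcal V}=M_1\otimes M_2$, where the $M_i$ are rank two bundles with trivial determinant, twisted by $\mu_2$-cocycles. Write $v(M_i)=(2,0,s_i)$. Both bundles are simple, so $s_i\le\frac12$ by (K1). The equality $v(\widehat{\mathcal V})=(4,0,-2)$ gives $s_1+s_2=1$. Hence $s_1=s_2=\frac12$.

After exchanging the factors if necessary, $\mathcal L_z=M_1\otimes N_z$ for a saturated invertible subsheaf $N_z\subset M_2$. Again $c_1(N_z)=-h'/2$, so all $N_z$ are isomorphic to a single $N$. Put
$$E'=M_1\otimes N^{-1},\qquad\mathcal R'=M_2\otimes N^{-1}.$$
Both have class $(2,h',2)$. The bundle $E'$ is $b'$-twisted. The bundle $\mathcal R'$ is untwisted, and $N_z\subset M_2$ gives it a section $t_z$.

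So $h'$ is integral of square 6, and it generates the rank one group $\operatorname{Pic}S'$. By (K4), $\mathcal R'$ is stable; as it has a section, $h'$ is ample. By (K5) and (K4), $S'$ is a sextic and $\mathcal R'$ is its spinor bundle. Thus the zero scheme of $t_z$ is $\xi'=\ell'\cap S'$, for a line $\ell'$ on the quadric containing $S'$.

Outside $J_z$ we have $\widehat F_z=M_1\otimes(M_2/N_z)=E'$. So $\widehat F_z$ is a subsheaf of $E'$, and comparing Mukai vectors shows that its colength is three. It contains the image of $\widehat{\mathcal V}$, which is $E'\otimes I_{\xi'}$. We obtain an injective map
$$Z\longrightarrow\overline Z'=\{(\ell',\ \text{a length three quotient of }E'|_{\ell'\cap S'})\}.$$

The variety $\overline Z'$ contains $Z(S',\beta')$, defined using $\mathbf P(E')$. The complement has dimension at most five, for the following reason. On a smooth curve, the length $k$ quotients of a rank two bundle supported at a given point form a variety of dimension $k$. So the surface of non-transverse lines contributes dimension at most $2+3$. For a transverse line, the quotients not of length one at each point form a one-dimensional family, contributing dimension $3+1$.

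Hence $Z$ maps birationally to $Z(S',\beta')$. ∎

## 5. Smooth models and specialization

We use two results of Kontsevich–Tschinkel [KT], in the form given by Nicaise–Ottem [NO, Theorems 4.1.1 and 4.2.1].

* **(S1)** For two smooth proper families over the same variety, the points with birational geometric fibres form a countable union of closed subsets.
* **(S2)** Consider a proper strictly semistable family over a smooth pointed curve, whose geometric generic fibre is rational of dimension $d$. If the special fibre $\bigcup Z_i$ has no triple intersections, then
$$\sum_i[Z_i]-\sum_{i<j}[(Z_i\cap Z_j)\times\mathbf P^1]=[\mathbf P^d]$$
in the free abelian group on birational types.

By Baire's theorem, (S1) has the following consequence. If a connected complex manifold maps holomorphically to the base, and the fibres are birational at its very general point, then they are birational at all of its points.

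**Lemma 5.1.** *Let $\Gamma$ be a relative effective divisor of degree three in a $\mathbf P^1$-bundle over a variety $\mathcal B$, and let $D\to\Gamma$ be a smooth conic bundle. There is a flat projective morphism $\mathcal Z\to\mathcal B$, compatible with base change, that equals $R_{\Gamma/\mathcal B}D$ wherever $\Gamma\to\mathcal B$ is étale. If the schemes $\mathcal B$ and $\Gamma$ are smooth, so is $\mathcal Z$.*

*Proof.* Étale locally on $\mathcal B$ we have $\Gamma=\{f(x)=0\}$ with $f$ a monic cubic, and $D=\mathbf P(\mathcal E)$ with $\mathcal E=\mathcal O_\Gamma e_1\oplus\mathcal O_\Gamma e_2$. Let $\mathcal Z$ parametrize quotient $\mathcal O_\Gamma$-modules $\mathcal E\to R$ that are locally free of rank three over the base, and on which $x$ has characteristic polynomial $f$.

The last condition says that the Fitting ideal of $R$ on the $\mathbf P^1$-bundle is the ideal of $\Gamma$. It is therefore independent of $x$. Units of $\mathcal O_\Gamma$ act trivially on $\mathcal Z$ and on the relatively ample bundle $(\det R)^2\otimes\operatorname{Nm}(\det\mathcal E)^{-1}$. So the local pieces descend to a projective $\mathcal B$-scheme. Where $f$ has distinct roots, $R$ has length one at each root, and we recover the Weil restriction.

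Up to exchanging $e_1$ and $e_2$, the module $R$ locally has basis $e_1,xe_1,x^2e_1$ or $e_1,e_2,xe_2$. The first chart of $\mathcal Z$ is $\mathcal B\times\mathbf A^3$. In the second, $R$ is defined by relations
$$(x-a)e_1=(c+c'(x-a))e_2,\qquad g(x)e_2=d\,e_1,$$
with $g$ monic quadratic. The condition on the characteristic polynomial is
$$(x-a)g(x)-d\,(c+c'(x-a))=f(x).$$
It forces $f(a)+cd=0$, and then determines $g$. So this chart is the hypersurface $\{f(a)+cd=0\}$ in $\mathcal B\times\mathbf A^4_{a,c,c',d}$. It is flat over $\mathcal B$, and it is smooth when $\mathcal B$ and $\{f(a)=0\}$ are smooth. ∎

**Lemma 5.2.** *Let $S$ be a sextic and $b\in H^2(S,\mathbf Z)$. There is an étale neighbourhood $(T,0)$ of $[S]$ in $|\mathcal O_Q(3)|$, and a smooth conic bundle over the family of sextics $(S_t)_{t\in T}$, whose class in $H^2(S_0,\mu_2)$ is $b\bmod 2$.*

*Proof.* First we find a $\mathrm{PGL}_2$-bundle on $S$ of class $b\bmod2$ with $H^0(\operatorname{ad})=0$. If the Brauer class of $b$ is nonzero, use (K2) with $v=(2,0,s)$, $s\ll0$, and projectivize the double dual of a stable sheaf. Otherwise $b\equiv c_1(\mathcal A)\pmod 2$ for a line bundle $\mathcal A$. In that case projectivize a $\mu$-stable rank two bundle with determinant $\mathcal A$ [HL, Theorem 5.1.3].

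The obstruction space $H^2(\operatorname{ad})=H^0(\operatorname{ad})^*$ vanishes. So the algebraic stack of $\mathrm{PGL}_2$-bundles on the fibres of the universal sextic is smooth over $|\mathcal O_Q(3)|$ at this point. It has an étale local section through that point. ∎

We keep the following notation for such a family. Let $\Omega\subset T$ be a small ball around $0$, over which we trivialize cohomology. For $t\in\Omega$, the conic bundle has the Brauer class $\beta_t$ defined by $b$. Put $Z_t=Z(S_t,\beta_t)$. Every small polarized deformation of a sextic is a sextic, and the period map from $\Omega$ to the period domain of $h^\perp$ is a submersion.

Let $T^\circ\subset T$ be the open set of sextics containing no line. For these sextics $\Gamma\to B$ is finite. So Lemma 5.1 gives a smooth projective family over $T^\circ$ whose fibres are birational to the $Z_t$. The next lemma deals with sextics that contain lines.

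**Lemma 5.3.** *Let $(\Delta,0)\to(T,0)$ be a morphism from a smooth algebraic curve. Suppose that no class of a line on $S_0$ remains of type $(1,1)$ to first order along $\Delta$. If $Z_t$ is rational for very general $t\in\Delta$ near $0$, then $Z_0$ is rational.*

*Proof.* Restricting the equation of $S_t$ to $\ell$ gives a section $s$ of a rank four bundle on the fourfold $B\times\Delta$. Its zero scheme is the relative Hilbert scheme of lines. A line $\ell_j\subset S_0$ has normal bundle $\mathcal O(-2)$, and by hypothesis it does not deform to first order along $\Delta$. So, after shrinking $\Delta$, the zeros of $s$ are the finitely many reduced points $(\ell_j,0)$.

Let $\mathcal B$ be the blowup of $B\times\Delta$ at these points. Dividing $s$ by the equation of the exceptional divisor gives a nowhere vanishing section. It defines a relative divisor $\widetilde\Gamma$ of degree three in the universal line over $\mathcal B$. The scheme $\widetilde\Gamma$ maps to the family of sextics, so we can pull back the conic bundle and form $\mathcal Z\to\mathcal B$ by Lemma 5.1.

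The fibre of $\mathcal B$ over $0$ consists of the strict transform $\widetilde B$ and the exceptional divisors $P_j$. The differential of $s$ identifies $P_j$ with $|\mathcal O_{\ell_j}(3)|$, and $\widetilde\Gamma|_{P_j}$ with the universal divisor. The plane $\Pi_j=P_j\cap\widetilde B$ is a net of divisors on $\ell_j$. A base point $p$ of this net would give a singular point $(p,\ell_j)$ of the incidence variety $\Gamma$ of $S_0$, which is smooth. So there is no base point.

Hence $\widetilde\Gamma|_{P_j}$ and $\widetilde\Gamma|_{\Pi_j}$ are projective bundles over $\ell_j$, and are smooth. They are Cartier divisors in $\widetilde\Gamma$ and $\widetilde\Gamma|_{\widetilde B}$ respectively, and the complements of these divisors are smooth. So $\widetilde\Gamma$ and $\widetilde\Gamma|_{\widetilde B}$ are smooth too. By Lemma 5.1, the varieties $\mathcal Z$, $\mathcal Z|_{\widetilde B}$, $\mathcal Z|_{P_j}$ and $\mathcal Z|_{\Pi_j}$ are all smooth. Thus $\mathcal Z\to\Delta$ is strictly semistable. Its geometric generic fibre is rational by (S1).

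Over $P_j$ and $\Pi_j$, the divisor $\widetilde\Gamma$ is generically étale and the conic bundle is pulled back from $\ell_j$. It is split by Tsen's theorem. So $\mathcal Z|_{P_j}$ and $\mathcal Z|_{\Pi_j}$ are rational, and their terms in (S2) cancel. What remains is $[\mathcal Z|_{\widetilde B}]=[\mathbf P^6]$, and $\mathcal Z|_{\widetilde B}$ is birational to $Z_0$. ∎

## 6. Proofs of Theorems 1 and 2

Recall that $Z(S,0)$ is rational. By Proposition 2.1 and Lemma 3.1, Theorem 1 follows from the next result, which applies to every sextic.

**Theorem 6.1.** *Let $S$ be a sextic and let $0\ne\beta\in\operatorname{Br}(S)[2]$ satisfy $(\star)$. Then $Z(S,\beta)$ is rational.*

*Proof.* In each of two cases we choose a lift $b$ and use the family of Lemma 5.2. Note that $\beta_t\ne0$ whenever $\operatorname{Pic}S_t\subset\operatorname{Pic}S$. In particular, Theorem 4.1 applies to very general $t\in\Omega$.

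**Case 1: some lift $b$ has $b^2\equiv0\pmod4$ and $bh$ odd.** By Theorem 4.1(1) and (S1), $Z_t$ is rational for all $t\in\Omega\cap T^\circ$. The class of a line is not proportional to $h$, so it remains of type $(1,1)$ to first order only along a hyperplane of tangent directions at $0$. Apply Lemma 5.3 to a general curve through $0$.

**Case 2: there is no such lift.** Take $b$ and $\delta$ as in $(\star)$. Then $bh$ is even, so the saturation $\Pi$ of $\langle h,\delta\rangle$ in $\operatorname{Pic}S$ has rank two.

The lattice $\Pi$ contains no class $x$ with $x^2=-2$ and $xh=1$. Indeed, $\langle h,x\rangle$ would have discriminant $-13$, so it would equal $\Pi$. Then $bx$ would be odd, and $b+x$ would be a lift as in Case 1.

Let $\Omega_\delta\subset\Omega$ be the smooth hypersurface on which $\delta$ stays algebraic. Let $t_1\in\Omega_\delta$ be any point with $\operatorname{Pic}S_{t_1}=\Pi$. Then $t_1\in T^\circ$. We show that $Z_{t_1}$ is rational.

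*The partner surface in terms of periods.* Put $\Lambda'=v_0^\perp/\mathbf Zv_0$, where $v_0=(2,0,0)\in\Lambda_b$. This is a K3 lattice, with a Hodge structure for each $t\in\Omega$. Let $h'$ and $b'$ be the classes in $\Lambda'$ of
$$(0,h,0)\qquad\text{and}\qquad(0,2\delta,0)=2\,(0,\delta,\tfrac12)-(0,0,1).$$
For $x=(r,c,0)\in v_0^\perp$, the last expression shows that $b'\cdot x\equiv r\pmod2$.

When $S_t$ has Picard rank one, (1) identifies $\Lambda'$ with the integral $H^2$ of the moduli space in Theorem 4.1, and $h'$ with its polarization. Moreover, (1) sends $x$ to $(0,\psi(c),-r/2)$. As this vector lies in the twisted Mukai lattice, the twisting class of the moduli space pairs with $\psi(c)$ to $r\bmod2$. By unimodularity, that class is congruent to our $b'$ modulo 2.

*The partner at $t_1$.* By surjectivity of the period map, there is a K3 surface $S'$ whose $H^2$ is $\Lambda'$ with the Hodge structure at $t_1$. At $t_1$ the vectors $v_0$ and $(0,\delta,\frac12)$ span a hyperbolic plane in $\Lambda_b^{\rm alg}$, with orthogonal complement isomorphic to $\operatorname{Pic}S'$. On the other hand, $\Lambda_b^{\rm alg}$ has a basis formed by $v_0$, $(0,0,1)$, and two vectors $(0,x_i,*)$, where $x_1,x_2$ is a basis of $\Pi$. Hence
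$$|\operatorname{disc}\operatorname{Pic}S'|=4\,|\operatorname{disc}\Pi|.$$

The number $|\operatorname{disc}\Pi|$ is a square modulo 12. It is not 1, since otherwise $S$ would carry an isotropic class of degree one, which is impossible for very ample $h$. So $\operatorname{Pic}S'$ has rank two and $|\operatorname{disc}\operatorname{Pic}S'|\ge16$. It therefore contains no $x$ with
$$(x^2,xh')\in\{(-2,0),\ (-2,1),\ (0,1),\ (0,2),\ (0,3)\},$$
because $\langle h',x\rangle$ would have discriminant of absolute value $12$, $13$, $1$, $4$ or $9$.

After changing the marking by reflections and a sign, $h'$ is ample. By (K5), $S'$ is a sextic without lines. The class $b'$ is algebraic on $S'$, so its Brauer class vanishes.

*Comparison.* Apply Lemma 5.2 to $(S',b')$. We obtain a family of sextics over a variety $T'$, with sixfolds $Z'_{t'}$. Its period map is a submersion. So the periods of $\Lambda'$ lift to a holomorphic map $t\mapsto t'$ from a neighbourhood of $t_1$ in $\Omega$ to $T'^\circ$, sending $t_1$ to the point $[S']$.

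For very general $t$, the Torelli theorem identifies $(S'_{t'},h',b'\bmod2)$ with the partner of $(S_t,h,b)$ in Theorem 4.1(2). So $Z_t$ and $Z'_{t'}$ are birational. By (S1), applied over $T^\circ\times T'^\circ$, the same holds at $t_1$. Thus $Z_{t_1}$ is birational to $Z(S',0)$, which is rational.

*Specialization to $S$.* Near the point $(0,\delta)$, the relative Picard scheme of the family maps isomorphically onto $\Omega_\delta$. Choose in it a very general smooth algebraic curve $\Delta$ through that point. Very general points of $\Delta$ near $0$ have Picard lattice $\Pi$, so their sixfolds are rational. No line on $S$ has class in $\Pi\otimes\mathbf Q$. So none of these finitely many classes remains of type $(1,1)$ to first order along $\Delta$. Lemma 5.3 shows that $Z(S,\beta)$ is rational. ∎

*Proof of Theorem 2.* For very general $\sigma\in U$, the class $\beta$ is nonzero, and the Debarre–Voisin fourfold of $\sigma$ is a moduli space of $\beta$-twisted sheaves on $S$. These fourfolds have 19 moduli. (See [BS, Proposition 5.2 and Theorem 5.19] and [BF, §3.1].) So $\sigma\mapsto(S,h)$ is a dominant, generically finite map to the moduli space of K3 surfaces of degree six.

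A small ball around a general point of $U$ is therefore identified with an open subset of the period domain of $h^\perp$. On this ball $\beta$ has a constant lift $b_0$, given by the class of $D$ in $H^2(S,\mu_2)$. We have $b_0\not\equiv0,h\pmod2$.

In the 22-dimensional nondegenerate quadratic space $H^2(S,\mathbf Z/2)$, choose $\bar\delta$ with
$$q(\bar\delta)=0,\qquad b_0\cdot\bar\delta=1,\qquad\bar\delta\notin\langle h,b_0\rangle.$$
Let $\delta$ be any integral lift of $\bar\delta$. On the divisor where $\delta$ is algebraic, $(\star)$ holds: take $b=b_0$ if $q(b_0)=0$, and $b=b_0+\delta$ otherwise. At a very general point of this divisor the Picard rank is two. The image of $\operatorname{Pic}S$ modulo 2 is then $\langle h,\bar\delta\rangle$, which does not contain $b_0$. So $\beta\ne0$ there. By Lemma 3.1, the hypothesis of Theorem 1 holds along the divisor.

It remains to prove density. Given a period $\omega$ in the ball, choose a nonzero real vector $w$ orthogonal to $h$ and $\omega$. There are lifts $\delta_k$ of $\bar\delta$ with $\delta_k/k\to w$. The hyperplane $w^\perp$ meets the period domain transversally at $\omega$. So the hyperplanes $\delta_k^\perp$ meet any given neighbourhood of $\omega$ for large $k$. Thus the union of these divisors is dense, and in particular there are infinitely many of them. ∎
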